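\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm, right=2.5cm, top=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}

\title{A short proof of the classification of smoothable cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Matviichuk classified the skew-symmetric matrices with zero row sums that have a cycle of smoothable edges through all the vertices. These matrices are expected to govern the elliptic log symplectic brackets on the product of a projective space and a polydisc. We give a short, self-contained proof of the classification. Outside of the main family, each edge of maximal weight singles out a second edge, whose weight can take only three values. These three values account for all the remaining matrices in the list.
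\end{abstract}

\section*{Introduction}

A toric log symplectic form on $\mathbb{P}^{n-1}$ is encoded by its biresidues. They form a complex skew-symmetric matrix $B=(b_{ij})_{i,j=0}^{n-1}$ with zero row sums. Matviichuk, Pym and Schedler \cite{MPS20} described the deformations of such a form using the complete graph on the vertices $0,\dots,n-1$. An edge $\{i,j\}$ of this graph is \textit{smoothable} when $b_{ij}\neq0$ and
$$
\frac{b_{jv}+b_{vi}}{b_{ij}}\in\mathbb{Z}_{\ge0}\qquad\text{for all } v\neq i,j,
$$
and every smoothable edge gives a Poisson deformation. Matviichuk \cite{M23} conjectured that the elliptic log symplectic brackets on $\mathbb{P}^{n-1}$, and on its products with polydiscs, are the deformations coming from cycles of $n$ smoothable edges. He also determined all such cycles.

\begin{theoremAlph}[\cite{M23}]\label{thm:main}
Let $n\ge3$. A complex skew-symmetric $n\times n$ matrix with zero row sums has a cycle of $n$ smoothable edges if and only if, up to a non-zero factor and a simultaneous permutation of rows and columns, it is one of the following matrices, defined in Section \ref{sec:cycles}:
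\begin{itemize}
\item a non-zero matrix $\mathcal{C}_{n,k,I}$, with $1\le k<n/2$ and $I\in\{0,1\}^{\gcd(n,k)}$;
\item $\mathcal{X}_4$ or $\mathcal{X}_5$;
\item $\mathcal{Y}_{2(2k+1)}$, with $k\ge1$;
\item $\mathcal{Z}_{5(2k+1)}$, with $k\ge1$.
\end{itemize}
\end{theoremAlph}

The word ``non-zero'' in the first item is implicit in \cite{M23}. It only discards $\mathcal{C}_{n,1,(1)}=0$.

This classification was later used to construct quantum projective spaces \cite{MPS24}. The only proof we know of is the original one \cite[Section 3]{M23}. It sorts the matrices by the number of colored angles at a vertex of the smoothing diagram, and runs through three levels of cases. Much of its length, namely Subcases 2.1 and 3.1.1--3.1.3, is spent on excluding configurations one at a time.

The purpose of this article is to give a proof that needs none of those subcases. We scale $B$ so that the largest biresidue along the cycle is $2$, and call the edges attaining this value heavy. If all entries of $B$ are even integers, a few lines lead to $\mathcal{C}_{n,k,I}$. Otherwise, each heavy edge singles out a second edge, whose biresidue is $2$, $4/3$ or $1$ (Lemma \ref{lm:heavy}). If it is always $2$, we get $\mathcal{Y}_n$. The value $4/3$ gives $\mathcal{X}_4$, and the value $1$ gives $\mathcal{X}_5$ or $\mathcal{Z}_n$.

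Several ingredients come from earlier work, although we reprove everything we use. The positivity of the ratios of adjacent biresidues is due to \cite{MPS20}. The monotonicity of the rows and the comparison of two drops across one edge (Lemma \ref{lm:basic}) are the basic tools of \cite{M23}. From \cite{M23} we also take the numbers $h_i$ of Case 1, the block of rows in Case 4, and the idea of finishing by invariance under a translation. An edge of maximal biresidue appears there under additional hypotheses, in Subcase 2.2. What is new here is the pair of lemmas in Section \ref{sec:heavy} and the reduction of the whole classification to them.

\section{Recap on smoothable edges}\label{sec:recap}

Let $B$ be skew-symmetric of size $n\ge3$, with zero row sums. We read indices modulo $n$, and assume that all the edges $e_i=\{i,i+1\}$ are smoothable. The \textit{weight} of $e_i$ is $a_i=b_{i,i+1}\ne0$. For every vertex $v$, define $\theta_i(v)$ by
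\begin{equation}\label{eq:theta}
a_i\,\theta_i(v)=b_{i+1,v}-b_{i,v}=b_{v,i}-b_{v,i+1}.
\end{equation}
Then $\theta_i(i)=\theta_i(i+1)=-1$. The other values of $\theta_i$ are non-negative integers, and they add up to $2$ because the row sums vanish. We call $v$ an \textit{apex} of $e_i$ if $\theta_i(v)>0$. Thus $e_i$ has either two apexes, with $\theta_i=1$ at each, or one \textit{double} apex, with $\theta_i=2$. (These are the vertices of the colored angles of \cite{M23}.)

Computing $b_{i+1,j}-b_{i+1,j+1}-b_{i,j}+b_{i,j+1}$ from \eqref{eq:theta} in two ways, we get
\begin{equation}\label{eq:square}
a_j\big(\theta_j(i+1)-\theta_j(i)\big)=a_i\big(\theta_i(j)-\theta_i(j+1)\big).
\end{equation}
For $i=j+1$ this reads
\begin{equation}\label{eq:adjacent}
a_j\big(1+\theta_j(j+2)\big)=a_{j+1}\big(1+\theta_{j+1}(j)\big).
\end{equation}
Hence the ratios of the weights are positive. From now on we rescale $B$ so that \textit{all weights are positive and the largest one is $2$}. An edge of weight $2$ is called \textit{heavy}.

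We record the $i$-th row of $B$ as the sequence
$$
R_i=(b_{i,i+1},\,b_{i,i+2},\,\dots,\,b_{i,i+n-1}).
$$
Formula \eqref{eq:theta} can be read in two ways. First, outside of the columns $i$ and $i+1$, row $i+1$ is obtained from row $i$ by adding $a_i$ at each apex of $e_i$, or $2a_i$ at a double apex. Second, for $v\neq i,i+1$, the sequence $R_v$ decreases by $a_i\theta_i(v)$ from column $i$ to column $i+1$. We call this number the \textit{drop} of $R_v$ across $e_i$.

\begin{lemma}\label{lm:basic}
The matrix $B$ has the following properties.
\begin{enumerate}
\item Each $R_i$ is a non-increasing real sequence going from $a_i$ to $-a_{i-1}$. In particular, all entries lie in $[-2,2]$.
\item Any two non-zero drops across the same edge are equal.
\item If one row consists of integers, or of even integers, then so do all rows.
\item The weights and the apexes determine $B$. So do any $n-2$ rows.
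\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 holds because the drops are non-negative. For 2, if $e_i$ has two distinct apexes, then both drops equal $a_i$. Part 3 passes from row $i$ to row $i+1$ by \eqref{eq:theta}, since $a_i$ is an entry of row $i$. For 4, formula \eqref{eq:theta} recovers each column from its diagonal entry $0$. Given $n-2$ rows, skew-symmetry leaves one unknown entry in each of the other two rows, and the row sum determines it.
\end{proof}

\section{Heavy edges}\label{sec:heavy}

We write $x^{[r]}$ for the entry $x$ repeated $r$ times. For $n=2m+1$ we put $F=(1^{[m]},(-1)^{[m]})$.

\begin{lemma}\label{lm:squeeze}
Let $e_i$ have weight $a$ and apexes $i+p$, $i+q$, where $2\le p\le q\le n-1$ and $q\neq p+1$. Assume that $e_i$ is heavy, or that $p>2$ and $q<n-1$. Then
$$
R_i=R_{i+1}=\big(a^{[p-1]},\,0^{[q-p]},\,(-a)^{[n-q]}\big).
$$
\end{lemma}

\begin{proof}
We may take $i=0$. Under either assumption, all entries of $R_0$ and $R_1$ lie in $[-a,a]$. For a heavy edge this is clear. Under the second assumption we have $b_{1,2}=b_{0,2}\le a$ and $b_{0,n-1}=b_{1,n-1}\ge-a$, which suffices by monotonicity.

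If $p=q$, then $b_{1,p}-b_{0,q}=2a$. Otherwise $p<p+1<q$, and
$$
b_{1,p}-a=b_{0,p}\ge b_{0,p+1}=b_{1,p+1}\ge b_{1,q}=b_{0,q}+a.
$$
Either way, we must have $b_{1,p}=a$ and $b_{0,q}=-a$. The two rows agree in all columns other than $0,1,p,q$. By monotonicity, their common value is $a$ before column $p$ and $-a$ after column $q$. Between these columns it is squeezed between $b_{0,p}=0$ and $b_{1,q}=0$.
\end{proof}

Let us call $B$ \textit{even} if all its entries are even integers.

\begin{lemma}\label{lm:heavy}
Suppose that $B$ is not even, and let $e_i$ be heavy.
\begin{enumerate}
\item The apexes of $e_i$ are two consecutive vertices $j-1$, $j$, and $R_i$ drops by at least $2$ immediately before column $j-1$. We write $\sigma(i)=j$.
\item For $j=\sigma(i)$, one of the following holds:
\begin{itemize}
\item[(a)] $a_j=2$ and $\sigma(j)=i+2$;
\item[(b)] $a_j=4/3$, $i=j+1$, and $j+2$ is a double apex of $e_j$;
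\item[(c)] $a_j=1$, $n$ is odd, and $R_j=R_{j+1}=F$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
If the apexes were not consecutive, then $B$ would be even by Lemma \ref{lm:squeeze} and Lemma \ref{lm:basic}(3). The entry $b_{i,j-2}$ equals $2$ if $j-2=i+1$, and equals $b_{i+1,j-2}$ otherwise. So it is at least $b_{i+1,j-1}=b_{i,j-1}+2$. This proves 1.

For 2, we apply \eqref{eq:square}, or \eqref{eq:adjacent} when $i=j+1$:
\begin{align*}
a_j\big(\theta_j(i+1)-\theta_j(i)\big)&=2\quad\text{if } i\neq j+1,\\
a_j\big(\theta_j(i+1)+1\big)&=4\quad\text{if } i=j+1.
\end{align*}
Since $a_j\le 2$, in both situations $i+1$ is an apex of $e_j$ and $i$ is not. If $\theta_j(i+1)=1$, then $a_j=2$. By part 1 the other apex of $e_j$ is then $i+2$, which gives (a).

Now let $i+1$ be a double apex of $e_j$. If $i=j+1$, we get (b). If $i\ne j+1$, we get $a_j=1$. In this situation the double apex is not $j+2$. It is not $j-1$ either, because $j-1$ is an apex of $e_i$. So Lemma \ref{lm:squeeze} applies to $e_j$ with $p=q$. As the row sums vanish, it gives (c).
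\end{proof}

\section{Smoothable cycles}\label{sec:cycles}

We first recall the matrices of \cite{M23}, describing the infinite families by their sequences $R_i$.

\medskip
\noindent{\bf Family $\mathcal{C}_{n,k,I}$:} Let $1\le k<n/2$, $d=\gcd(n,k)$ and $I=(I_0,\dots,I_{d-1})\in\{0,1\}^d$. With $h_i=k-I_{i\bmod d}$, put
\begin{equation}\label{eq:C}
R_i=\big(1^{[h_i]},\,0^{[n-1-2h_i]},\,(-1)^{[h_i]}\big).
\end{equation}

\noindent{\bf Sporadic examples $\mathcal{X}_4$ and $\mathcal{X}_5$:}
$$
\mathcal{X}_4=\begin{pmatrix}
0&2&-1&-1\\ -2&0&3&-1\\ 1&-3&0&2\\ 1&1&-2&0
\end{pmatrix},\qquad
\mathcal{X}_5=\begin{pmatrix}
0&1&1&-1&-1\\ -1&0&2&0&-1\\ -1&-2&0&2&1\\ 1&0&-2&0&1\\ 1&1&-1&-1&0
\end{pmatrix}.
$$

\noindent{\bf Family $\mathcal{Y}_n$:} Let $n=2m$ with $m\ge3$ odd. Put $R_{i+2}=R_i$ and
$$
R_0=\big(2,\,1^{[m-2]},\,(-1)^{[m]}\big),\qquad R_1=\big(1^{[m]},\,(-1)^{[m-2]},\,-2\big).
$$

\noindent{\bf Family $\mathcal{Z}_n$:} Let $n=2m+1\ge15$ be divisible by $5$. Put $R_{i+5}=R_i$ and
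\begin{equation}\label{eq:Z}
\begin{aligned}
R_0&=R_4=F,\\
R_1&=\big(2,\,2,\,1^{[m-3]},\,(-1)^{[m+1]}\big),\\
R_2&=\big(2,\,1^{[m-1]},\,(-1)^{[m-1]},\,-2\big),\\
R_3&=\big(1^{[m+1]},\,(-1)^{[m-3]},\,-2,\,-2\big).
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with sufficiency. A non-zero $\mathcal{C}_{n,k,I}$ has all weights equal to $1$, and its sequences $R_v$ are integral and non-increasing. So every $e_i$ is smoothable. For the other matrices, subtracting consecutive rows shows that every $e_i$ is smoothable, with the following data. Each entry has the form (weight; apexes), and the last two lines extend periodically.
$$
\begin{array}{c|ccccc}
 & e_0&e_1&e_2&e_3&e_4\\ \hline
\mathcal{X}_4&(2;\,2,2)&(3;\,3,0)&(2;\,1,1)&(1;\,1,2)&\\
\mathcal{X}_5&(1;\,2,3)&(2;\,3,4)&(2;\,0,1)&(1;\,1,2)&(1;\,2,2)\\
\mathcal{Y}_{2m}&(2;\,m,m+1)&(1;\,3,0)&&&\\
\mathcal{Z}_{2m+1}&(1;\,2,3)&(2;\,m+1,m+2)&(2;\,m+3,m+4)&(1;\,1,2)&(1;\,m+5,m+5)
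\end{array}
$$

For necessity, we number the vertices along the cycle and rescale $B$ as in Section \ref{sec:recap}. We are still free to rotate the numbering. By Lemma \ref{lm:heavy}, the four cases below are exhaustive. In the last three, $B$ is not even.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Case 1&Case 2&Case 3&Case 4\\
$B$ is even&(a) always holds&(b) occurs&(c) occurs\\
\hline
$\mathcal{C}_{n,k,I}$&$\mathcal{Y}_n$&$\mathcal{X}_4$&$\mathcal{X}_5$, $\mathcal{Z}_n$\\
\hline
\end{tabular}
\end{center}

\textbf{Case 1.} The matrix $B$ is even.

The entries of $B/2$ lie in $\{0,\pm1\}$. By monotonicity and the vanishing of the row sums, its rows have the form \eqref{eq:C} for some integers $1\le h_i<n/2$. For $1\le t<n$, skew-symmetry gives
$$
h_i\ge t\iff b_{i,i+t}=2\iff b_{i+t,i}=-2\iff h_{i+t}\ge t.
$$
So the set $S_t=\{i:h_i\ge t\}$ is invariant under translation by $t$. This is trivially true for $t=0$ as well. Let $k=\max_i h_i$. Since $S_k\subset S_{k-1}$, the set $S_{k-1}$ contains $S_k+k\mathbb{Z}+(k-1)\mathbb{Z}$, that is, every vertex. Thus $h_i=k$ on $S_k$, and $h_i=k-1$ elsewhere. As $S_k$ is invariant under translation by $\gcd(n,k)$, we obtain $B=2\,\mathcal{C}_{n,k,I}$ for some $I$.

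\medskip
\textbf{Case 2.} Alternative (a) holds for every heavy edge.

Then $\sigma$ maps the set $H=\{i:a_i=2\}$ to itself, and $\sigma^2(i)=i+2$. Not all edges are heavy, for otherwise each $R_i$ would start with $2$ and have even drops, making $B$ even. Hence $n=2m$, and we may assume that $H$ is the set of even indices.

The map $\sigma$ commutes with $\sigma^2$, so it is the translation by an even number $c$ with $2c\equiv2\pmod{2m}$. Therefore $c\equiv m+1$ and $m$ is odd, so $m\ge3$. Thus, for even $i$, the apexes of $e_i$ are $i+m$ and $i+m+1$. Neither of them is $i+2$ or $i-1$. For odd $j$, formula \eqref{eq:adjacent} now gives
$$
a_j\big(1+\theta_j(j-1)\big)=2=a_j\big(1+\theta_j(j+2)\big).
$$
Since $a_j<2$, the apexes of $e_j$ are the two distinct vertices $j-1$ and $j+2$, and $a_j=1$. These are the weights and apexes of $\mathcal{Y}_n$, so $B=\mathcal{Y}_n$ by Lemma \ref{lm:basic}(4).

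\medskip
\textbf{Case 3.} Alternative (b) holds for some heavy edge.

We may take $j=0$. Then $b_{0,1}=\frac43$ and $b_{0,2}=b_{1,2}-2a_0=-\frac23$. The remaining $n-3$ entries of $R_0$ are at most $-\frac23$, and their sum is $-\frac23$. So $n=4$, $R_0=\frac23(2,-1,-1)$ and $R_1=\frac23(3,-1,-2)$. By Lemma \ref{lm:basic}(4), we get $B=\frac23\mathcal{X}_4$.

\medskip
\textbf{Case 4.} Alternative (c) holds for some heavy edge.

Then $n=2m+1$, where $m\ge2$ because a heavy edge has two distinct apexes. Call an index $s$ \textit{initial} if $R_s=F$ and $R_{s+1}\neq F$. Such indices exist, since some $R_j$ equals $F$, while $R_i\ne F$ when $e_i$ is heavy. Take any initial index, and rotate it to $0$.

We first find the apexes of $e_0$, which has weight $1$. The sequence $R_0$ drops by $2$ across $e_m$. The drop of $R_1$ across $e_m$ is $2+\theta_0(m)-\theta_0(m+1)$, and it equals $0$ or $2$ by Lemma \ref{lm:basic}(2). If it were $0$, then $m+1$ would be a double apex of $e_0$, giving $R_1=F$. Hence $\theta_0(m)=\theta_0(m+1)$. As $R_0$ has no other non-zero drop and $R_1$ is non-increasing, we get
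$$
\theta_0(2)\ge\theta_0(3)\ge\dots\ge\theta_0(n-1).
$$
Moreover, $\theta_0(2)=a_1-1\le1$. So the apexes of $e_0$ are $2$ and $3$, and $e_1$ is heavy. The equality $\theta_0(m)=\theta_0(m+1)$ now excludes $m=3$.

If $m=2$, then $R_1=(2,0,-1,-1)$. By Lemma \ref{lm:heavy}(1) the apexes of $e_1$ are $3$ and $4$, so $R_2=(2,1,-1,-2)$. Hence $B=\mathcal{X}_5$ by Lemma \ref{lm:basic}(4).

Let $m\ge4$. Then $R_1$ is as in \eqref{eq:Z}. It has only one drop of size at least $2$, so Lemma \ref{lm:heavy}(1) places the apexes of $e_1$ at $m+1$ and $m+2$. Hence $R_2$ is as in \eqref{eq:Z}. For the same reason, the heavy edge $e_2$ has apexes $m+3$ and $m+4$, and $R_3$ is as in \eqref{eq:Z}. Skew-symmetry gives $b_{4,1}=b_{4,2}=-1$, whereas $b_{3,1}=b_{3,2}=-2$. So the apexes of $e_3$ are $1$ and $2$, and $R_4=F$. We have shown that every initial index starts a block of five rows of the form \eqref{eq:Z}.

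It remains to locate the initial indices. Let us apply Lemma \ref{lm:heavy}(2) to $e_1$, for which $\sigma(1)=m+2$. Since $b_{3,m+2}=b_{3,m+3}$, the vertex $3$ is not an apex of $e_{m+2}$, so (a) fails. Alternative (b) fails because $B$ is integral, by Lemma \ref{lm:basic}(3). Hence (c) holds, and $R_{m+3}=F$. On the other hand, the $m$-th entry of $R_{m+4}$ is $b_{m+4,3}=-b_{3,m+4}=-1$, so $R_{m+4}\neq F$. Thus $m+3$ is initial.

The set of initial indices is therefore invariant under translation by $m+3$, and hence by $2(m+3)\equiv5\pmod n$. It contains $0$ but not $1$, so $5$ divides $n$. As $n\ge9$ is odd, we have $n=5(2k+1)$ with $k\ge1$. Every multiple of $5$ starts a block \eqref{eq:Z}, so $B=\mathcal{Z}_n$.
\end{proof}

\end{document}
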